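# Decay of Spiral-Defect Chaos at Large Prandtl Number in a Model of Rayleigh-Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spiral-defect chaos (SDC) is a transient at large Prandtl number $\sigma$ in the generalized Swift-Hohenberg model of convection with mean flow. In a cell of any size with an arbitrarily weak random imperfection, every solution converges to a time-independent pattern once $\sigma$ exceeds a threshold. We bound the growth of this threshold with the cell area. A separate estimate needs no imperfection and is uniform in the aspect ratio. It shows that at large $\sigma$ and without noise, any surviving motion takes a time at least of order $\sigma\epsilon^{-5/4}$ to rearrange the pattern, where $\epsilon$ is the distance from onset. The results concern the model and do not give the numerical value of $\sigma$ at which SDC disappears.

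---

A fluid layer heated from below can sustain spiral-defect chaos (SDC) when its Prandtl number $\sigma$ is near one [1]. Bajaj, Cannell, and Ahlers [2] found that SDC is only a transient for $\sigma\simeq4$ and aspect ratios $\Gamma=45$ and $55$. Assenheimer and Steinberg [3] saw no such decay at $\Gamma=80$, and Ref. [2] left open whether cell size, noise, or observation time explains the difference. Later numerical work tied the phenomenon to the mean flow, whose strength scales as $1/\sigma$. Chiam *et al.* [4] showed that SDC collapses in the Boussinesq equations when this flow is removed. In the generalized Swift-Hohenberg (GSH) model [5,6], Schmitz, Pesch, and Zimmermann [7] found transient SDC. Karimi, Huang, and Paul [8] found coarsening for weak mean flow and sustained chaos for strong mean flow, although their coarsened states still had positive Lyapunov exponents. All of these studies follow selected initial states for a finite time in a few cells, and we know of no theorem on the question. Here we prove two results for the GSH model which cover all initial states and all times. First, large $\sigma$ slows the dynamics by a factor that is independent of $\Gamma$. Second, in a cell with a generic imperfection, a sufficiently large but finite $\sigma$ brings every solution to a steady state.

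The model couples the pattern $\psi(\mathbf x,t)$ to the mean flow $\mathbf v(\mathbf x,t)$. With $D=1+\nabla^2$, and in the velocity-pressure form used in Ref. [9], it reads

$$\partial_t\psi+\mathbf v\cdot\nabla\psi=(\epsilon-W)\psi-D^2\psi-\psi^3+f+n,\tag{1}$$

$$\partial_t\mathbf v+\sigma(c^2-\nabla^2)\mathbf v+\nabla\Pi=-g\,\nabla^2\psi\,\nabla\psi,\qquad\nabla\cdot\mathbf v=0.\tag{2}$$

The constant $c>0$ describes friction at the plates and $g$ is the coupling. The cell is a periodic square of side $L\ge2\pi$ and area $A=L^2\propto\Gamma^2$. We have added three smooth functions, which may vanish. A region where $W(\mathbf x)>\epsilon$ is subcritical and acts as a sidewall of any desired shape. The term $f(\mathbf x)$ is a static imperfection, and $n(\mathbf x,t)$ is noise.

We write $\|\cdot\|$ for the $L^2$ norm on the cell, $\delta=\epsilon^{1/2}$, and $\lambda=g/\sigma$. We fix any $B\ge1$ and assume

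$$0<\epsilon\le B,\quad0<g\le B,\quad0\le W\le B,\quad|f|\le B\delta^3,\quad\|n(t)\|^2\le n_0^2A.$$

The letter $C$ denotes constants that depend only on $B$ and $c$ and may change from line to line. The Sobolev constants used below are independent of $L$.

Multiplying Eq. (1) by $-\nabla^2\psi$ and Eq. (2) by $\mathbf v/g$ cancels the coupling terms, as in liquid-crystal hydrodynamics [10]. This bounds $(\psi,\mathbf v)$ in $H^1\times L^2$ on finite time intervals. The bound is subcritical in two dimensions, so smooth data give global smooth solutions, and we consider only these. For $\mathbf v=n=0$, Eq. (1) is the gradient flow $\partial_t\psi=-F'(\psi)$ of

$$F(\psi)=\int\left[\tfrac12(D\psi)^2+\tfrac12(W-\epsilon)\psi^2+\tfrac14\psi^4-f\psi\right]\ \ge\ -C\epsilon^2A.$$

Our first result concerns the mean square change of the pattern over a lag $\tau$, in units of the natural intensity $\epsilon$:

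$$R(\tau,T)=\frac1{\epsilon AT}\int_0^T\|\psi(t+\tau)-\psi(t)\|^2\,dt.$$

Let $E_0=A^{-1}\left(\|\psi(0)\|_{H^1}^2+\|\mathbf v(0)\|^2/g\right)$.

**Theorem 1.** *There is a $\sigma_0$, depending only on $B$ and $c$, such that for $\sigma\ge\sigma_0$, every $L$, every solution, and $0<\tau\le T$,*

$$R(\tau,T)\le C(1+\epsilon\tau)^2\left[\frac{g^2\epsilon^{1/2}}{\sigma^2}+\frac{n_0^2}{\epsilon^3}+\frac{\epsilon+E_0}{\epsilon^2T}\right].\tag{3}$$

The difficulty is that the energy estimates do not control the mean square of $\mathbf v\cdot\nabla\psi$ uniformly in $A$. We therefore evaluate $F$ on a comparison field $\chi$, defined by

$$\partial_t\chi=-F'(\chi)+s(z),\qquad z=\psi-\chi,\qquad s(z)=9\delta^3\tanh(z/\delta),\qquad\chi(0)=0.\tag{4}$$

This device adapts the nudging method of data assimilation [11]. Because the feedback saturates, $\chi$ obeys pointwise bounds however large $\psi$ and $\mathbf v$ may be. We obtain them by weighted energy estimates, a standard tool for extended systems [12].

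**Lemma 1.** *At all times,*

$$|\chi|+|\nabla\chi|\le C\delta^{1/2},\qquad|D\chi|\le C\delta,\qquad\|D\chi\|\le C\delta^2A^{1/2}.\tag{5}$$

*Proof.* Equation (4) reads $\partial_t\chi+D^2\chi+W\chi+\chi^3=\epsilon\chi+b$ with $|b|\le C\delta^3$. Extend all functions periodically to the plane, and put

$$\rho=\exp\left[-\delta(1+|\mathbf x-\mathbf x_0|^2)^{1/2}\right],\qquad\|u\|_\rho^2=\int_{\mathbb R^2}\rho u^2.$$

Then $\int\rho$ lies between $\delta^{-2}/C$ and $C\delta^{-2}$, and $|\nabla\rho|+|\nabla^2\rho|\le C\delta\rho$. Hence

$$|D(\rho u)-\rho Du|\le C\delta\rho\,(|u|+|\nabla u|),\qquad\|\nabla u\|_\rho^2\le C\|u\|_\rho^2+\|u\|_\rho\|Du\|_\rho,\tag{6}$$

where the second inequality follows by integration by parts. Define

$$m=\|\chi\|_\rho^2,\qquad E=\int\rho\left[\tfrac12(D\chi)^2+\tfrac12W\chi^2+\tfrac14\chi^4\right].$$

Multiplying the equation by $\rho\chi$ and using Eq. (6) and Young's inequality gives

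$$\tfrac12\dot m+\tfrac12\|D\chi\|_\rho^2+\int\rho(W\chi^2+\chi^4)\le C\delta^2m+C\delta^2.$$

Any multiple of $\delta^2\chi^2$ is at most $\frac12\chi^4+C\delta^4$. Therefore

$$\dot m+\delta^2m+E\le C\delta^2,\tag{7}$$

and in particular $m\le C$. Multiplying instead by $\rho\,\partial_t\chi$ and applying Eq. (6) to $u=D\chi$ gives

$$\dot E\le-\tfrac12\|\partial_t\chi\|_\rho^2+C\delta^4+C\delta^2\left(E+\|D\chi\|_\rho\|D^2\chi\|_\rho\right).$$

Let $M$ be the maximum of $|\chi|$ over the cell and an arbitrary finite interval $[0,t_1]$. On that interval the equation itself yields

$$\|D^2\chi\|_\rho\le\|\partial_t\chi\|_\rho+C(1+M)E^{1/2}+C\delta^2.$$

Thus $\dot E\le K\delta^2E+C\delta^4$ with $K=C(1+M)$. By Eq. (7), $Y=E+(K+1)\delta^2m$ obeys $\dot Y+\delta^2Y\le C(1+M)\delta^4$. Since $Y(0)=0$, we have $Y\le C(1+M)\delta^2$.

Next apply the Cauchy-Schwarz inequality to the Fourier integral of $u=\rho^{1/2}\chi$. Since $\int d^2k\,[(1-k^2)^2+\delta^2]^{-1}\le\pi^2/\delta$,

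$$\chi(\mathbf x_0)^2\le\frac C\delta\int_{\mathbb R^2}\left[(Du)^2+\delta^2u^2\right]\le\frac C\delta(E+\delta^2m)\le C(1+M)\delta.$$

The point $\mathbf x_0$ is arbitrary, so $M^2\le C(1+M)\delta$. Hence $M\le C\delta^{1/2}$ and $E\le C\delta^2$. Integrating the bound on $E$ over $\mathbf x_0$ in the cell gives the last inequality of Eq. (5).

Finally, let $\|u\|_{\rm ul}$ be the supremum of the $L^2$ norms of $u$ on unit discs. For $0<t\le1$ the kernel of $e^{-tD^2}$ is $t^{-1/2}k_t(t^{-1/4}\mathbf x)$, with $k_t$ bounded in the Schwartz class. So derivatives of $e^{-tD^2}u$ of order $j\le2$ are bounded pointwise by $Ct^{-(j+1)/4}\|u\|_{\rm ul}$. We have already shown that

$$\|\chi\|_{\rm ul}\le C\delta^{1/2},\qquad\|D\chi\|_{\rm ul}+\|(\epsilon-W)\chi-\chi^3+b\|_{\rm ul}\le C\delta.$$

Duhamel's formula on $[\max(0,t-1),t]$ now gives the pointwise bounds on $\nabla\chi$ and $D\chi$. ∎

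*Proof of Theorem 1.* The difference $z=\psi-\chi$ satisfies

$$\partial_tz+\mathbf v\cdot\nabla\psi=(\epsilon-W)z-D^2z-qz-s(z)+n,\tag{8}$$

where

$$q=\psi^2+\psi\chi+\chi^2\ge\max\left(\tfrac14z^2,\tfrac34\chi^2,\tfrac34\psi^2\right).$$

Considering $|z|\le4\delta$ and $|z|\ge4\delta$ separately shows that $zs(z)+z^4/8\ge2\epsilon z^2$. Also $\int z\,\mathbf v\cdot\nabla z=0$. Multiplying Eq. (8) by $z$ therefore gives

$$\frac12\frac d{dt}\|z\|^2+N^2\le\|\mathbf v\|\,\|z\nabla\chi\|+\|n\|\,\|z\|,$$

$$N^2=\|Dz\|^2+\epsilon\|z\|^2+\int\left(W+\tfrac12q\right)z^2.$$

We claim that $\|z\nabla\chi\|\le CN$. Split $\chi=\chi_1+\chi_2$ and $z=z_1+z_2$, where the first parts are obtained with a smooth Fourier cutoff equal to one for $|\mathbf k|\le2$ and zero for $|\mathbf k|\ge3$. The operators taking $D\chi$ to $\chi_2$ and to $\nabla\chi_2$ have integrable kernels, so $|\chi_2|+|\nabla\chi_2|\le C\delta$. Moreover $\|z_1\|_{H^1}\le C\|z\|$ and $\|z_2\|_{H^1}\le C\|Dz\|$. Consequently

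$$\|\chi z-\chi_1z_1\|_{H^1}=\|\chi z_2+\chi_2z_1\|_{H^1}\le CN.$$

The product $\chi_1z_1$ contains only wavenumbers up to $6$, and $\|\chi z\|\le CN$. It follows that $\|\nabla(\chi z)\|\le CN$. An integration by parts proves the claim:

$$\|z\nabla\chi\|^2=\|\nabla(\chi z)\|^2-\|\chi z\|^2+\int\chi^2z\,Dz\le CN^2.$$

We conclude that

$$\frac d{dt}\|z\|^2+N^2\le C\|\mathbf v\|^2+\frac{Cn_0^2A}\epsilon.\tag{9}$$

To bound the mean flow, multiply Eq. (8) by $-Dz$ and Eq. (2) by $\mathbf v/g$, and add. The advection term contributes $\int Dz\,\mathbf v\cdot\nabla\psi$. Because $\int\psi\,\mathbf v\cdot\nabla\psi=0$, the force contributes $-\int D\psi\,\mathbf v\cdot\nabla\psi$. The terms cubic in $(z,\mathbf v)$ cancel between these two. Using $qz=3\psi\chi z+z^3$, we find

$$\begin{aligned}\frac12\frac d{dt}&\left[\|\nabla z\|^2-\|z\|^2+\frac{\|\mathbf v\|^2}g\right]+\frac{c^2}\lambda\|\mathbf v\|^2\\&\le-\int D\chi\;\mathbf v\cdot\nabla(\chi+z)+\int Dz\left[D^2z+(W-\epsilon)z+3\psi\chi z+z^3+s(z)-n\right].\end{aligned}$$

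By Eq. (5) and $\delta\|\nabla z\|\le CN$, the first integral is at most $C\|\mathbf v\|(\delta^{5/2}A^{1/2}+N)$. In the second,

$$\int Dz\,D^2z=\|Dz\|^2-\|\nabla Dz\|^2\le N^2,\qquad\int z^3Dz=\int z^4-3\|z\nabla z\|^2\le8N^2.$$

Its remaining terms are at most $CN^2+N\|n\|$, since $|s(z)|\le9\epsilon|z|$, $|\chi|\le C$, and $\|\psi z\|\le CN$.

Now add a large constant multiple of Eq. (9) to absorb the terms $CN^2$. For $\sigma\ge\sigma_0$ the terms $C\|\mathbf v\|^2$ are absorbed by $c^2\|\mathbf v\|^2/\lambda$. Young's inequality leaves

$$\dot{\mathcal E}+N^2+\frac{c^2}{2\lambda}\|\mathbf v\|^2\le CA\left(\lambda\delta^5+\frac{n_0^2}\epsilon\right),\tag{10}$$

where $\mathcal E$ lies between constant positive multiples of $\|z\|_{H^1}^2+\|\mathbf v\|^2/g$. Integrating Eq. (10) bounds $\int\|\mathbf v\|^2dt$. Inserting that bound into Eq. (9) gains a further power of $\lambda$:

$$\int_0^{2T}N^2dt\le CA\left[E_0+T\left(\lambda^2\delta^5+n_0^2/\epsilon\right)\right].\tag{11}$$

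Equation (4) gives $\frac d{dt}F(\chi)\le-\frac12\|\partial_t\chi\|^2+\frac12\|s(z)\|^2$. With $F(0)=0$ and the lower bound on $F$,

$$\int_0^{2T}\|\partial_t\chi\|^2dt\le C\epsilon^2A+81\epsilon\int_0^{2T}N^2dt.$$

Lastly,

$$\|\psi(t+\tau)-\psi(t)\|^2\le3\|z(t+\tau)\|^2+3\|z(t)\|^2+3\tau\int_t^{t+\tau}\|\partial_t\chi\|^2dt'.$$

Integrating over $0\le t\le T$ and using $\epsilon\|z\|^2\le N^2$ yields

$$\epsilon ATR\le C(1+\epsilon\tau)^2\left(A+\frac1\epsilon\int_0^{2T}N^2dt\right).$$

Together with Eq. (11), this is Eq. (3). ∎

Theorem 1 leaves room for slow persistent motion. Our second result removes it in a finite cell. We now set $n=0$ and let $C$ depend on $\epsilon$ as well.

Let $P$ project onto the Fourier modes with $k^2\le1+(2\epsilon+2)^{1/2}$. Its range has real dimension $J\le CA$. Take $f=f_0+f_1$, where $f_0$ is given and $f_1$ is drawn uniformly from the convex body $\{f_1=Pf_1,\ |f_1|\le\eta\}$. The amplitude $\eta\in(0,1]$ may be arbitrarily small, and we assume $|f_0|+\eta\le B\delta^3$.

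**Theorem 2.** *Let $0<p<1$. With probability at least $1-p$ over $f_1$, the following holds for all*

$$\sigma\ge\sigma_*=p^{-5}\,(CA/\eta)^{CA}.\tag{12}$$

*Every solution $(\psi,\mathbf v)$ of Eqs. (1) and (2) converges in $L^2$ to a time-independent solution, and the convergence is eventually exponential. In particular, almost every $f_1$ has a finite threshold.*

It is a known principle that small perturbations of a gradient flow with nondegenerate equilibria remain gradient-like [13]. We give a direct quantitative proof for the present system, starting with a covering argument in the manner of Yomdin's version of Sard's theorem [14].

Let $M_0$ be the bound on $|\chi|$ from Lemma 1; it is independent of $f_1$. The Hessian of $F$ at a function $\omega$ is $\Lambda_\omega=D^2+W-\epsilon+3\omega^2$. For $0<\gamma\le1$, call $f_1$ *degenerate* if there is an $\omega\in H^4$ with $|\omega|\le M_0+1$ and $\|F'(\omega)\|\le\gamma^2$ for which $\Lambda_\omega$ has an eigenvalue in $[-\gamma,\gamma]$.

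**Lemma 2.** *The probability that $f_1$ is degenerate is at most $\gamma(CA/\eta)^J$.*

*Proof.* Choose one such $\omega$ for each degenerate $f_1$. The vectors $P\omega$ lie in a ball of radius $CA^{1/2}$ in $\mathbb R^J$. Cover this ball by at most $(CA^{1/2}/\gamma)^J$ sets of diameter $\gamma$.

Consider two degenerate imperfections $f_1,\tilde f_1$ for which $P\omega$ and $P\tilde\omega$ lie in the same set. Then $y=\tilde\omega-\omega$ has $\|Py\|\le\gamma$ and satisfies

$$(D^2+W-\epsilon+\omega^2+\omega\tilde\omega+\tilde\omega^2)\,y=\tilde f_1-f_1+h,\qquad\|h\|\le2\gamma^2.\tag{13}$$

Put $Q=1-P$. On the range of $Q$ we have $D^2\ge2\epsilon+2$. Also $0\le W+\omega^2+\omega\tilde\omega+\tilde\omega^2\le C$. Multiplying Eq. (13) by $Qy$ therefore gives

$$\tfrac12\|DQy\|^2+\|Qy\|^2\le C\gamma\|Qy\|.$$

Thus $\|y\|_{H^2}\le C\gamma$. Applying $P$ to Eq. (13) then shows that $\|\tilde f_1-f_1\|\le C\gamma$.

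Let $\phi$ be a normalized eigenfunction of $\Lambda_\omega$ with eigenvalue in $[-\gamma,\gamma]$. Then $\|D\phi\|^2\le\epsilon+1$, so $\|P\phi\|^2\ge\frac12$. The left side of Eq. (13) equals $\Lambda_\omega y+3\omega y^2+y^3$. Multiplying by $\phi$ gives $|\int(\tilde f_1-f_1)P\phi|\le C\gamma^2$.

All degenerate imperfections belonging to one covering set therefore lie in a box with one side $C\gamma^2$ and $J-1$ sides $C\gamma$. The total volume of these boxes is at most $\gamma(CA^{1/2})^J$. On the other hand, $|f_1|\le(J/A)^{1/2}\|f_1\|\le C\|f_1\|$, so the body from which $f_1$ is drawn contains a cube of side $\eta/(CJ^{1/2})$. The ratio of the two volumes gives the lemma. ∎

*Proof of Theorem 2.* Take $\gamma=p\,(CA/\eta)^{-J}$, with the constant of Lemma 2, and suppose that $f_1$ is not degenerate. We prove convergence whenever $\sigma\ge CA/\gamma^5$ with $C$ large enough. This condition follows from Eq. (12).

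*(i) Late-time bounds.* At fixed $\epsilon$ we have $\|z\|_{H^1}\le CN$, so Eq. (10) implies $\dot{\mathcal E}+\mathcal E/C\le CA/\sigma$. After a finite time, therefore,

$$\|z\|_{H^1}+\|\mathbf v\|+\|s(z)\|\le\beta,\qquad\beta=(CA/\sigma)^{1/2}.\tag{14}$$

Our condition on $\sigma$ makes $\beta^2$ as small a constant multiple of $\gamma^5$ as we need.

Write Eq. (8) as $\partial_tz+\nabla^4z=h$. Equations (5) and (14), the bound $\|\mathbf v\cdot\nabla z\|\le C\|\mathbf v\|\|z\|_{H^3}$, and interpolation give

$$\|h\|\le C+C\|z\|_{H^3}\le C+\tfrac12\|\nabla^4z\|.$$

Multiplying by $\nabla^4z$ gives $\frac d{dt}\|\nabla^2z\|^2+\|\nabla^2z\|^2\le C$. Hence eventually $\|z\|_{H^2}\le C$, and so for any function $y$,

$$\|y\nabla\psi\|\le C\|y\|+\|y\|_{L^4}\|\nabla z\|_{L^4}\le C\|y\|_{H^1}.\tag{15}$$

From now on we consider only such late times.

*(ii) Critical points.* Let $\mathcal Z$ be the set of critical points $\xi$ of $F$ with $|\xi|\le M_0+1$, and let $G=\|F'(\chi)\|$. If $G\le\gamma^2/C$, nondegeneracy gives $\|\Lambda_\chi^{-1}u\|_{H^2}\le C\|u\|/\gamma$. The map

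$$y\mapsto-\Lambda_\chi^{-1}\left[F'(\chi)+3\chi y^2+y^3\right]$$

is then a contraction of an $H^2$ ball of radius $CG/\gamma$. Its fixed point gives a $\xi=\chi+y\in\mathcal Z$ with

$$\|\chi-\xi\|_{H^2}\le CG/\gamma,\qquad|F(\chi)-F(\xi)|\le CG^2/\gamma^2.\tag{16}$$

Suppose $\xi$ and $\xi+y$ are distinct points of $\mathcal Z$. Subtracting their equations and multiplying by $y$ gives $\|Dy\|^2\le\epsilon\|y\|^2$, so $\|y\|_{H^2}\le C\|y\|$. From $\Lambda_\xi y=-(3\xi+y)y^2$ we obtain $\gamma\|y\|\le C\|y\|^2$, that is, $\|y\|\ge\gamma/C$.

Put $r=\theta\gamma$. We choose the constant $\theta$ so small that distinct points of $\mathcal Z$ are more than $2r$ apart and that Eq. (17) below holds. Neither requirement involves $\sigma$. Whenever $\chi$ lies in a shell $r/2\le\|\chi-\xi\|\le r$, it is at least $r/2$ from all of $\mathcal Z$. Equation (16) then forces $G\ge\gamma^2/C$.

*(iii) Trapping.* Call a time *slow* if $G\le2\beta$. At a slow time, Eq. (16) places $\chi$ at distance less than $r/2$ from a unique $\xi\in\mathcal Z$, with $|F(\chi)-F(\xi)|\le C\beta^2/\gamma^2$. At every other time, Eqs. (4) and (14) give $\|\partial_t\chi\|\le\frac32G$ and

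$$\frac d{dt}F(\chi)\le-\tfrac12G^2\le-\tfrac13G\,\|\partial_t\chi\|.$$

Since $F$ is bounded below, slow times occur arbitrarily late.

Suppose that, after a slow time near $\xi$, the field $\chi$ first reaches distance $r$ from $\xi$ at time $t_2$. Let $t_1$ be the last slow time before $t_2$ and $t_3$ the first one after it. The critical point belonging to $t_1$ is still $\xi$. Let $\xi'$ be the one belonging to $t_3$. Between $t_1$ and $t_3$ the value of $F$ decreases. During this interval $\chi$ crosses the shell along a path of length at least $r/2$, on which $G\ge\gamma^2/C$. Therefore

$$F(\xi')\le F(\xi)-\gamma^3/C+C\beta^2/\gamma^2\le F(\xi)-\gamma^3/(2C).$$

Such a drop can occur only finitely often. From some time $t_*$ on, $\chi$ thus stays within $r$ of a single $\xi$, and $\|\psi-\xi\|\le r+\beta\le2r$.

*(iv) Convergence.* Fix any $\tau>0$, and let a tilde denote evaluation at time $t+\tau$. Put $w=\tilde\psi-\psi$, $\mathbf u=\tilde{\mathbf v}-\mathbf v$, and $\Lambda=\Lambda_\xi$. Then

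$$\partial_tw+\Lambda w=h,\qquad h=-(\psi^2+\psi\tilde\psi+\tilde\psi^2-3\xi^2)w-\tilde{\mathbf v}\cdot\nabla w-\mathbf u\cdot\nabla\psi.$$

The coefficient in parentheses equals $3\xi(a+\tilde a)+a^2+a\tilde a+\tilde a^2$, where $a=\psi-\xi$ and $\|a\|,\|\tilde a\|\le2r$. The embedding $H^2\subset L^\infty$, the bound $\|\tilde{\mathbf v}\|\le\beta\le r$, and Eq. (15) give

$$\left|\int hy\right|\le C\left(r\|w\|_{H^2}+\|\mathbf u\|\right)\|y\|_{H^2}.$$

Define $\Sigma=\operatorname{sgn}\Lambda$ and $|w|_\Lambda^2=\int w\,|\Lambda|\,w$. The spectrum of $\Lambda$ avoids $[-\gamma,\gamma]$, so

$$\gamma\|w\|^2\le|w|_\Lambda^2,\qquad\|w\|_{H^2}^2\le C|w|_\Lambda^2/\gamma,\qquad|\Sigma w|_\Lambda=|w|_\Lambda.$$

Taking $y=\Sigma w$, we obtain for small enough $\theta=r/\gamma$

$$\frac d{dt}\int w\,\Sigma w\le-|w|_\Lambda^2+\frac C\gamma\|\mathbf u\|^2.\tag{17}$$

Up to a gradient, the force in Eq. (2) is $-g\nabla\cdot(\nabla\psi\otimes\nabla\psi)$. Multiplying the equation for $\mathbf u$ by $\mathbf u$ and using Eq. (15) gives

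$$\frac d{dt}\|\mathbf u\|^2+2\sigma c^2\|\mathbf u\|^2\le\frac C\sigma\|w\|_{H^2}^2\le\frac C{\sigma\gamma}|w|_\Lambda^2.\tag{18}$$

Since $\sigma\gamma$ is large, the quantity $Y=\int w\,\Sigma w+\|\mathbf u\|^2$ satisfies

$$\dot Y\le-\tfrac12|w|_\Lambda^2-\|\mathbf u\|^2\le-\tfrac12\gamma|Y|.$$

It also satisfies $|Y|\le C$ for all $t\ge t_*$ and all $\tau$. A negative value of $Y$ would grow without bound in magnitude. Hence $0\le Y\le Ce^{-\gamma(t-t_*)/2}$, and

$$\int_t^\infty\left(|w|_\Lambda^2+\|\mathbf u\|^2\right)dt'\le2Y(t).$$

The same estimates with $y=w$ show that both $X=\|w\|^2+\|\mathbf u\|^2$ and $\dot X$ are at most $C(|w|_\Lambda^2+\|\mathbf u\|^2)/\gamma$. Therefore $X(t+1)\le CY(t)/\gamma$, uniformly in $\tau$. This is the Cauchy criterion, so $(\psi,\mathbf v)$ converges exponentially in $L^2$. The $H^2$ bounds give convergence of $\psi$ in $H^1$. We may thus pass to the limit in the weak form of Eqs. (1) and (2), and the limit is a steady solution. ∎

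Both proofs extend to the filtered vorticity forcing used in Ref. [8] when $\mathbf v(0)=0$. If the filter $\mathcal F$ has its symbol in $(0,1]$, one multiplies Eq. (2) by $\mathcal F^{-1}\mathbf v/g$ in deriving Eq. (10) and uses $\|\mathbf v\|\le\|\mathcal F^{-1/2}\mathbf v\|$. Equation (18) is unchanged.

Within the model, Theorem 2 strengthens the transience seen in Refs. [2,7,8] in three ways. It holds for every initial state, including any state prepared by a ramp or a jump in $\epsilon$. It covers every fixed $\epsilon$ and every cell size. And it excludes all permanent time dependence, including weak residual chaos, unstable chaotic sets, and a giant spiral that rotates forever.

Theorem 1 is a quantitative counterpart, for a system with no known Lyapunov functional, of results on the relaxation of extended gradient systems [15]. It also bears on the explanations considered in Ref. [2] for the disagreement with Ref. [3]. Fluctuations of $\epsilon$ of size $\Delta\epsilon\le\epsilon$ correspond to $|n|\le\Delta\epsilon\,|\psi|$. Multiplying Eq. (1) by $\psi$ shows that eventually $\|\psi\|^2\le C\epsilon A$, so at late times we may take $n_0^2=C\epsilon(\Delta\epsilon)^2$. If the long-time value of $R$ reaches $R_0$ at lag $\tau$, then Eq. (3) requires

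$$1+\epsilon\tau\ \ge\ \frac{R_0^{1/2}}{C\left(g\epsilon^{1/4}/\sigma+\Delta\epsilon/\epsilon\right)},$$

with $C$ again depending only on $B$ and $c$. Without noise, and at large $\sigma$, a decorrelation time is thus at least of order $\sigma/(g\epsilon^{5/4})$. Neither a larger cell nor weak noise can then maintain SDC on the natural time scale $1/\epsilon$.

Finally, we note what remains open. We have not computed the constants, so the theorems do not decide whether $\sigma=4$ exceeds either threshold, and they do not settle the experimental disagreement. The bound (12) grows like $\exp(C\Gamma^2\ln\Gamma)$. It is only a sufficient condition, and it leaves open slow chaos at fixed $\sigma$ in a large enough cell. The theorems do not describe the route through a single giant spiral. They also do not cover rigid sidewalls or the full Boussinesq equations, for which no analogue of $F$ is known even at infinite $\sigma$.

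---

[1] S. W. Morris, E. Bodenschatz, D. S. Cannell, and G. Ahlers, Phys. Rev. Lett. **71**, 2026 (1993).

[2] K. M. S. Bajaj, D. S. Cannell, and G. Ahlers, Phys. Rev. E **55**, R4869 (1997).

[3] M. Assenheimer and V. Steinberg, Nature **367**, 345 (1994); Phys. Rev. Lett. **76**, 756 (1996).

[4] K.-H. Chiam, M. R. Paul, M. C. Cross, and H. S. Greenside, Phys. Rev. E **67**, 056206 (2003).

[5] P. Manneville, J. Phys. (Paris) **44**, 759 (1983); H. S. Greenside and M. C. Cross, Phys. Rev. A **31**, 2492 (1985).

[6] H.-W. Xi, J. D. Gunton, and J. Viñals, Phys. Rev. Lett. **71**, 2030 (1993).

[7] R. Schmitz, W. Pesch, and W. Zimmermann, Phys. Rev. E **65**, 037302 (2002).

[8] A. Karimi, Z.-F. Huang, and M. R. Paul, Phys. Rev. E **84**, 046215 (2011); arXiv:1107.5554.

[9] E. Vitral, S. Mukherjee, P. H. Leo, J. Viñals, M. R. Paul, and Z.-F. Huang, arXiv:2006.00147.

[10] F.-H. Lin and C. Liu, Commun. Pure Appl. Math. **48**, 501 (1995).

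[11] A. Azouani, E. Olson, and E. S. Titi, J. Nonlinear Sci. **24**, 277 (2014).

[12] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **132**, 139 (1990); A. Mielke and G. Schneider, Nonlinearity **8**, 743 (1995).

[13] A. N. Carvalho and J. A. Langa, J. Differential Equations **246**, 2646 (2009).

[14] Y. Yomdin, Math. Ann. **264**, 495 (1983).

[15] Th. Gallay and S. Slijepčević, arXiv:1212.1573.
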